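\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the continuous Chen-Rubin conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Berg and Pedersen proved that the median $m(x)$ of the gamma distribution with parameter $x$ satisfies $0<m'(x)<1$ for all $x>0$. We obtain this theorem from implicit differentiation, one change of variable and Jensen's inequality. The same argument gives the bounds $x-1/3<m(x)<x$ of Chen and Rubin.
\end{abstract}

\section{Introduction}

For $x>0$ let $m(x)$ be the median of the gamma distribution with parameter $x$, that is, the unique positive number such that
\begin{equation}
\label{eq:def}
\int_0^{m(x)}t^{x-1}e^{-t}\,dt=\int_{m(x)}^{\infty}t^{x-1}e^{-t}\,dt.
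\end{equation}
In 1986 Chen and Rubin \cite{CR} located $m(x)$ between $x-1/3$ and $x$, and they conjectured that $m(n)-n$ is a decreasing sequence. Proofs were given by Alm \cite{Alm}, Alzer \cite{A}, and Adell and Jodr\'a \cite{AJ}. Berg and Pedersen \cite{BP} established the stronger, continuous statement
\begin{equation}
\label{eq:main}
0<m'(x)<1\quad\text{for all}\quad x>0.
\end{equation}

Their proof of the upper bound depends on the monotonicity and concavity of an implicitly defined function $\xi$, which they derive by conformal mapping and the theory of Pick functions. These properties are then combined with the values of $\xi$ and $\xi'$ at $1$ in a chain of explicit estimates. Their later proof that $m$ is convex \cite{BP2} uses the same properties of $\xi$. The monotonicity of $m(x)-x$ has recently been applied by Lyon \cite{L} to the beta distribution.

The purpose of this note is to prove (\ref{eq:main}) by calculus alone, see Theorem \ref{thm:main}. The proof uses no earlier result about $m$, no numerical estimate and no distinction between small and large $x$.

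In Section \ref{sec:implicit} we write $m'(x)$ as a quotient of two positive integrals. In Section \ref{sec:uniform} a substitution turns the equation (\ref{eq:def}) and the inequality $m'(x)<1$ into
$$
\int_0^\infty K(s)W(s)\,ds=0\quad\text{and}\quad
\int_0^\infty q(s)K(s)W(s)\,ds>0,
$$
where $W$ is positive, $q$ is increasing and $K$ is an elementary function. The first relation implies the second because $K$ changes sign only once, from minus to plus. This is checked in Section \ref{sec:K}.

The substitution pairs the two points at which $te^{-t}$ takes a given value. This idea is found in Watson \cite{Wa}, in \cite{BP}, and in a paper of Pinelis \cite{P}, whose method is the closest to ours. We compare the arguments in Section \ref{sec:relation}.

\section{The median as an implicit function}
\label{sec:implicit}

\begin{prop}
\label{prop:derivative}
The function $m$ is real analytic on $(0,\infty)$. For fixed $x>0$ put $w(t)=t^{x-1}e^{-m(x)t}$. Then
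\begin{equation}
\label{eq:balance}
\int_0^\infty \sgn(t-1)\,w(t)\,dt=0
\end{equation}
and
\begin{equation}
\label{eq:quotient}
m'(x)=\frac{\int_0^\infty|\log t|\,w(t)\,dt}{\int_0^\infty|t-1|\,w(t)\,dt}.
\end{equation}
\end{prop}
{\it Proof.} The function
$$
\Phi(x,y)=\int_0^\infty\sgn(t-1)\,t^{x-1}e^{-yt}\,dt,\quad x,y>0,
$$
is real analytic and may be differentiated under the integral sign, since the integral converges locally uniformly for $\Re x>0$, $\Re y>0$. Replacing $t$ by $t/y$ and comparing with (\ref{eq:def}), we see that $\Phi(x,y)=0$ exactly when $y=m(x)$. This gives (\ref{eq:balance}). At the point $(x,m(x))$ we have
$$
\frac{\partial\Phi}{\partial x}=\int_0^\infty|\log t|\,w(t)\,dt,\qquad
-\frac{\partial\Phi}{\partial y}=-\frac{\partial\Phi}{\partial y}-\Phi
=\int_0^\infty|t-1|\,w(t)\,dt>0,
$$
and the remaining assertions follow from the implicit function theorem. \hfill $\square$

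\section{Uniform bounds}
\label{sec:uniform}

For a real number $\delta$ we define
\begin{equation}
\label{eq:K}
K_\delta(s)=\frac{\sinh s}{s}\cosh(\delta s)-\cosh((1-\delta)s),\quad s>0.
\end{equation}
The theorem requires just one property of this function, whose proof is postponed to Section \ref{sec:K}.

\begin{prop}
\label{prop:sign}
Let $\delta\in\mathbb R$ and suppose that $K_\delta(s_0)=0$ for some $s_0>0$. Then $K_\delta<0$ on $(0,s_0)$ and $K_\delta>0$ on $(s_0,\infty)$.
\end{prop}

Our change of variable is $t=T(s)$, where
$$
T(s)=\frac{se^s}{\sinh s}=s+s\coth s,\qquad T(0)=1.
$$
Since $1/T(s)=\int_0^1e^{-2sv}\,dv$, the function $T$ is a smooth increasing bijection of $\mathbb R$ onto $(0,\infty)$. It is chosen so that
$$
q(s)=T(s)-\log T(s)=s\coth s+\log\frac{\sinh s}{s}
$$
is an even function. Moreover $q$ is strictly increasing on $(0,\infty)$, because $t-\log t$ is strictly increasing for $t>1$.

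\begin{prop}
\label{prop:fold}
Fix $x>0$, let $w$ be as in Proposition \ref{prop:derivative} and put $\delta=x-m(x)$. There is a continuous function $W>0$ on $(0,\infty)$ such that
\begin{equation}
\label{eq:fold}
\int_0^\infty\sgn(t-1)\,h(t-\log t)\,w(t)\,dt
=\int_0^\infty h(q(s))\,K_\delta(s)W(s)\,ds
\end{equation}
for every polynomial $h$.
\end{prop}
{\it Proof.} The integral on the left converges absolutely. We write $m=m(x)$ and substitute $t=T(s)$. As $T'(s)/T(s)=1/s-e^{-s}/\sinh s$, we get
$$
w(t)\,dt=e^{-m(t-\log t)}\,t^{\delta}\,\frac{dt}{t}
=e^{-mq(s)}\left(\frac{s}{\sinh s}\right)^{\delta}E(s)\,ds,
$$
where
$$
E(s)=\frac{e^{\delta s}}{s}-\frac{e^{-(1-\delta)s}}{\sinh s}.
$$
The factors in front of $E(s)$ are even in $s$, so is $h(t-\log t)=h(q(s))$, and $\sgn(t-1)=\sgn s$. We combine the contributions of $s$ and $-s$ by means of
$$
E(s)-E(-s)=\frac{2\cosh(\delta s)}{s}-\frac{2\cosh((1-\delta)s)}{\sinh s}
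=\frac{2K_\delta(s)}{\sinh s},\quad s>0.
$$
This yields (\ref{eq:fold}) with $W(s)=2e^{-mq(s)}s^{\delta}(\sinh s)^{-\delta-1}$. \hfill $\square$

\begin{thm}[Berg and Pedersen]
\label{thm:main}
For every $x>0$ we have $0<m'(x)<1$.
\end{thm}
{\it Proof.} The lower bound is clear from (\ref{eq:quotient}). By (\ref{eq:balance}) and (\ref{eq:fold}) with $h=1$,
$$
\int_0^\infty K_\delta(s)W(s)\,ds=0,
$$
so the continuous function $K_\delta$ has a zero $s_0>0$. Using (\ref{eq:quotient}), (\ref{eq:balance}) and (\ref{eq:fold}) in turn, we find
\begin{eqnarray*}
\bigl(1-m'(x)\bigr)\int_0^\infty|t-1|\,w(t)\,dt
&=&\int_0^\infty\sgn(t-1)\,(t-1-\log t)\,w(t)\,dt\\
&=&\int_0^\infty\sgn(t-1)\,\bigl(t-\log t-q(s_0)\bigr)\,w(t)\,dt\\
&=&\int_0^\infty\bigl(q(s)-q(s_0)\bigr)K_\delta(s)W(s)\,ds.
\end{eqnarray*}
By Proposition \ref{prop:sign} both $q(s)-q(s_0)$ and $K_\delta(s)$ have the sign of $s-s_0$. Hence the last integral is positive, and $m'(x)<1$. \hfill $\square$

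\begin{rem}
In \cite{BP} the upper bound is stated as $1-x\varphi'(x)<e^{\varphi(x)}$, where $\varphi(x)=\log(x/m(x))$. This is the same inequality, since $m'(x)=(1-x\varphi'(x))e^{-\varphi(x)}$.
\end{rem}

\begin{rem}
The bounds $x-1/3<m(x)<x$ can be read off from the proof. The equation $K_\delta(s_0)=0$ is equivalent to $\tanh(\delta s_0)=\coth s_0-1/s_0$, whence $\delta>0$. On the other hand $K_\delta(s)=(\delta-1/3)s^2+O(s^4)$ is negative for small $s>0$, whence $\delta\leq 1/3$. Equality cannot occur, because $\delta=x-m(x)$ increases strictly with $x$.
\end{rem}

\section{The sign of the auxiliary function $K_\delta$}
\label{sec:K}

The first term in (\ref{eq:K}) is an average of hyperbolic cosines:
\begin{equation}
\label{eq:average}
K_\delta(s)=\frac12\int_{\delta-1}^{\delta+1}\cosh(sv)\,dv-\cosh(s(1-\delta)).
\end{equation}
We can therefore use the classical method for comparing mean values, cf.\ \cite[Chapter III]{HLP}.

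\medskip

\noindent
{\it Proof of Proposition \ref{prop:sign}.} It suffices to show that if $0<a<b$ and $K_\delta(a)\geq0$, then $K_\delta(b)>0$.

Define a continuous increasing function $\chi$ on $[1,\infty)$ by
$$
\chi(\cosh(av))=\cosh(bv),\quad v\in\mathbb R.
$$
For $v>0$ we have $\chi'(\cosh(av))=b\sinh(bv)/(a\sinh(av))$. The logarithmic derivative of this quotient is $b\coth(bv)-a\coth(av)$, which is positive since $z\coth z$ increases strictly for $z>0$. Thus $\chi$ is strictly convex. Jensen's inequality and the assumption $K_\delta(a)\geq0$ now give
\begin{eqnarray*}
\frac12\int_{\delta-1}^{\delta+1}\cosh(bv)\,dv
&>&\chi\left(\frac12\int_{\delta-1}^{\delta+1}\cosh(av)\,dv\right)\\
&\geq&\chi\bigl(\cosh(a(1-\delta))\bigr)\;=\;\cosh(b(1-\delta)).
\end{eqnarray*}
By (\ref{eq:average}) this says that $K_\delta(b)>0$. \hfill $\square$

\section{Relation to earlier work}
\label{sec:relation}

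The numbers $T(-s)$ and $T(s)$ are the two solutions of $t-\log t=q(s)$, so $T$ is a form of the familiar parametrization of the two real branches of Lambert's function. Watson \cite{Wa} used these two solutions in his work on Ramanujan's approximation to $e^n/2$. They also define the function of Berg and Pedersen, which in our notation is given by
$$
\xi(q(s))=\frac{1}{1-T(-s)}+\frac{1}{1-T(s)}.
$$
In \cite{BP} the gamma integral is scaled by the mean $x$. This leaves an extra integral, over the interval between the median and the mean, which has to be estimated. When one scales by the median there is no such term.

Pinelis \cite{P} studies $\mathbb P(X_x>x-\delta)$ as a function of $x$ for fixed $\delta$, where $X_x$ has the gamma distribution with parameter $x$. He scales by $x-\delta$ and pairs the same two points. He shows that the ratio which we would write as $E(-s)/E(s)$ is monotone if $\delta\leq0$ or $\delta\geq1/3$. It follows that the probability is monotone for these $\delta$, and this gives the bounds of Chen and Rubin. For $0<\delta<1/3$, the range in which $x-m(x)$ lies, he proves that the probability is not monotone, and he draws no conclusion about $m'$.

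What we add is the observation that at the median it is enough to know that this ratio crosses the level $1$ only once, and that (\ref{eq:average}) reduces this fact to Jensen's inequality. The single crossing could also be deduced, less directly, from \cite[Lemma 2]{P}, which amounts to the monotonicity of $\xi$ on $(1,\infty)$. Subtracting the constant $q(s_0)$ to exploit a single change of sign is a standard device, see e.g.\ \cite{KN}.

\end{document}
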